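\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title{A short proof of convergence for frozen percolation on the binary tree with a large freezing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg, Kiss and Nolin \cite{BKN} considered percolation on the planted binary tree with clusters frozen on reaching size $N$. They proved that, as $N\to\infty$, the finite-cluster probabilities and the freezing probability of the root tend to those of Aldous' frozen percolation process.

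We give a short proof of their theorem. Instead of solving the differential equation of the model, we determine the sign of its right-hand side, and then compare two series term by term. No enumeration of trees and no asymptotic estimates are needed. The same argument covers general size functions, with one hypothesis fewer than in \cite{BKN}.
\end{abstract}

\section{Introduction and statement of results}

Frozen percolation is a model of gelation due to Aldous \cite{Aldous}. The edges $e$ of a graph receive independent times $\tau_e$, uniform on $[0,1]$, and all start closed. The edge $e$ makes a single attempt to open, at time $\tau_e$. The attempt succeeds unless an endpoint of $e$ already lies in an infinite open cluster, and open edges remain open. Whether a process obeying this rule exists depends on the graph. Aldous constructed one on the $3$-regular tree and on the planted binary tree $T$, whose root $v_0$ has degree one and whose other vertices have degree three. Benjamini and Schramm observed that there is none on $\mathbb{Z}^2$ (see \cite[Section 3]{BT}).

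The existence problem disappears if ``infinite'' is replaced by ``of size at least $N$''. This is the \emph{$N$-parameter process}, studied on $\mathbb{Z}^2$ by van den Berg, de Lima and Nolin \cite{BLN}. Van den Berg, Kiss and Nolin \cite{BKN} proved that on $T$ it approximates Aldous' process. The purpose of this note is to prove their result more simply.

A \emph{cluster} is a connected subgraph $C$ of $T$, possibly a single vertex, and its volume $|C|$ is its number of edges. Let $\Cl_t$ be the open cluster of $v_0$ at time $t$. We write $\Prob_N$ for the $N$-parameter process with size taken to be volume, and $\Prob_\infty$ for Aldous' process. The latter enters only through its known finite-cluster probabilities (\cite{Aldous}; see \cite[Sections 2.4 and 2.6]{BKN} for this form, and Remark \ref{rem:aldous} below): for every finite cluster $C\ni v_0$,
\begin{equation}\label{eq:aldous}
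\Prob_\infty(\Cl_t=C)=\beta_\infty(t)\,\big(t\beta_\infty(t)\big)^{|C|},
\qquad\text{where}\quad
\beta_\infty(t)=\begin{cases}1-t,& 0\le t\le 1/2,\\ 1/(4t),& 1/2\le t\le 1.\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 1]{BKN}}]\label{thm:volume}
Let $t\in[0,1]$. Then
\begin{gather}
\lim_{N\to\infty}\Prob_N(\Cl_t=C)=\Prob_\infty(\Cl_t=C)\quad\text{for every finite cluster }C,\label{eq:main1}\\
\lim_{k\to\infty}\limsup_{N\to\infty}\Prob_N(k\le|\Cl_t|<N)=0,\label{eq:main2}\\
\lim_{N\to\infty}\Prob_N(|\Cl_t|\ge N)=\Prob_\infty(|\Cl_t|=\infty).\label{eq:main3}
\end{gather}
\end{thm}

Volume may be replaced by other measures of size, such as the diameter. Following \cite{BKN}, a \emph{homomorphism} is a map $h$ from the vertex set of $T$ to itself such that $h(v)$ is a child of $h(u)$ whenever $v$ is a child of $u$.

\begin{defn}\label{def:size}
A \emph{size function} assigns a non-negative integer $s(C)$ to each finite cluster $C$, in such a way that:
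\begin{enumerate}
\item\label{it:inv} $s(h(C))=s(C)$ for every injective homomorphism $h$;
\item\label{it:fin} for each $N$, every vertex lies in only finitely many clusters $C$ with $s(C)\le N$;
\item\label{it:mon} $s(C)\le s(C')$ whenever $C\subseteq C'$.
\end{enumerate}
\end{defn}

Let $\Prob_N^{(s)}$ refer to the $N$-parameter process with size measured by $s$.

\begin{thm}\label{thm:general}
Let $s$ be a size function and $t\in[0,1]$. Then
\begin{gather*}
\lim_{N\to\infty}\Prob^{(s)}_N(\Cl_t=C)=\Prob_\infty(\Cl_t=C)\quad\text{for every finite cluster }C,\\
\lim_{k\to\infty}\limsup_{N\to\infty}\Prob^{(s)}_N(k\le s(\Cl_t)<N)=0,\\
\lim_{N\to\infty}\Prob^{(s)}_N(s(\Cl_t)\ge N)=\Prob_\infty(|\Cl_t|=\infty).
\end{gather*}
\end{thm}

\begin{rem}
This is Theorem 2 of \cite{BKN} without the further hypothesis $s(C)\le|C|$, which is used there for the second and third assertions.
\end{rem}

Our starting point is taken from \cite{BKN}: a product formula for cluster probabilities (Lemma \ref{lem:product}) and the resulting differential equation \eqref{eq:ode}. We prove both below. In \cite{BKN} the equation is then solved implicitly, and the solution is bounded in terms of a root of a truncated Catalan series. That this root tends to $1/4$ is enough for \eqref{eq:main1}. To obtain \eqref{eq:main2} and \eqref{eq:main3}, the root is located to within $O(1/N)$ by computing a scaling limit of the truncated series, and the tail of the cluster size is estimated with Stirling's formula.

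Two observations replace these steps. First, the bound and the monotonicity that \cite{BKN} extracts from the implicit solution follow by looking at a point where the solution is maximal (Lemma \ref{lem:max}). Second, after a normalization, each unfrozen cluster has at least the weight it has in Aldous' process, while the total weight of these clusters is at most that of the finite clusters in Aldous' process (Lemma \ref{lem:compare}). As in Scheff\'e's lemma, this forces convergence in $\ell^1$, which gives the three assertions at once.

We know of no proof of these theorems other than that of \cite{BKN}, although related models have been studied extensively. On planar lattices the $N$-parameter process behaves quite differently \cite{BLN,Kiss}. Versions on the complete graph are treated in \cite{Rath,MN}, and it is shown in \cite{RST} that Aldous' process is not a function of the times $\tau_e$ alone. A recent account of the literature is in \cite[Section 2.1]{RSY}.

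Section \ref{sec:volume} contains the proof of Theorem \ref{thm:volume}. It uses only four properties of the family of unfrozen clusters. In Section \ref{sec:general} we check these for an arbitrary size function and deduce Theorem \ref{thm:general}.

\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

\subsection{Setting}

We write edges as $(u,v)$ with $u$ the parent of $v$, and let $e_0=(v_0,v_1)$ be the root edge. For $v\ne v_0$, let $T_v$ be the subtree spanned by $v$ and its descendants. Call a cluster \emph{small} if it is finite and its size is less than $N$. For volume, the following properties are clear.
\begin{itemize}
\item[(S1)] For fixed $N$, the volumes of small clusters are bounded.
\item[(S2)] A cluster contained in a small cluster is small.
\item[(S3)] For each $v\neq v_0$ there is an isomorphism of rooted trees $T_{v_1}\to T_v$ under which the small clusters of the two trees correspond.
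\item[(S4)] Each finite cluster is small for all large $N$.
\end{itemize}
We always take $N$ so large that the cluster formed by the single edge $e_0$ is small.

The $N$-parameter process is well defined, by a standard argument. By (S1), whether $e$ opens is decided by the states just before $\tau_e$ of at most $M=M(N)$ nearby edges. Tracing these dependencies backwards produces chains of edges with decreasing times. The expected number of $n$-step chains from $e$ is at most $M^n/n!$, which tends to $0$. So almost surely the rule has exactly one solution, and it is a function of the times. The same holds on each $T_v$. Let $\Cl^v_t$ be the open cluster of $v$ at time $t$ in the process run on $T_v$ alone, with the same times $\tau_e$.

Say that $e=(u,v)$ is \emph{ready at time $t$} if $\tau_e\le t$ and $\Cl^v_{\tau_e}$ is small. Before time $\tau_e$ the edge $e$ is closed, so the edges of $T_v$ evolve as they do in the process on $T_v$ alone. Hence, in the process on $T$ as well as in that on $T_{v_1}$,
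\begin{equation}\label{eq:rule}
e\text{ is open at time }t\iff e\text{ is ready at time $t$, and the cluster of $u$ just before $\tau_e$ is small.}
\end{equation}
By (S3), the probability that an edge is not ready at time $t$ is the same for all edges. Conditioning on $\tau_e$ shows that it equals
\begin{equation}\label{eq:beta}
\beta_N(t):=1-\int_0^t\Prob_N(\Cl^{v_1}_r\text{ is small})\,dr.
\end{equation}
In particular $\beta_N$ is continuous and $1-t\le\beta_N(t)\le1$. Put $\gamma_N(t)=t\beta_N(t)$ and $\gamma_\infty(t)=t\beta_\infty(t)$.

For the rest of this section, $C$ ranges over the finite clusters of $T$ that contain $v_0$, and $D$ over the finite clusters of $T_{v_1}$ that contain $v_1$. Let $\partial C$ be the set of edges of $T$ with exactly one endpoint in $C$, and define $\partial D$ likewise within $T_{v_1}$. Adding a boundary edge to such a cluster replaces it by two new boundary edges, so $|\partial C|=|C|+1$ and $|\partial D|=|D|+2$.

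\subsection{Differential equation for \texorpdfstring{$\gamma_N$}{gamma}}

\begin{lem}\label{lem:product}
If $C$ and $D$ are small, then
\[
\Prob_N(\Cl_t=C)=\beta_N(t)\,\gamma_N(t)^{|C|}\qquad\text{and}\qquad
\Prob_N(\Cl^{v_1}_t=D)=\beta_N(t)^2\,\gamma_N(t)^{|D|}.
\]
\end{lem}

\begin{proof}
We claim that $\Cl_t=C$ if and only if $\tau_e\le t$ for every edge $e$ of $C$ and no edge of $\partial C$ is ready at time $t$.

On either event the edges of $\partial C$ are closed up to time $t$; on the second this is due to \eqref{eq:rule}. So up to time $t$ the open cluster of each vertex of $C$ lies within $C$, and is small by (S2). Consequently an edge $e$ of $C$ is open at time $t$ exactly when $\tau_e\le t$, and by \eqref{eq:rule} an edge of $\partial C$ is open at time $t$ exactly when it is ready. Thus each event implies the other.

Readiness of $e=(u,v)$ depends only on the times of $e$ and of the edges of $T_v$. For $e\in\partial C$ these sets of edges are disjoint from one another and from $C$. Therefore $\Prob_N(\Cl_t=C)=t^{|C|}\beta_N(t)^{|\partial C|}$. The same argument on $T_{v_1}$ gives $\Prob_N(\Cl_t^{v_1}=D)=t^{|D|}\beta_N(t)^{|\partial D|}$.
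\end{proof}

By Lemma \ref{lem:product}, the integrand in \eqref{eq:beta} is $\beta_N(r)^2\sum_{D\text{ small}}\gamma_N(r)^{|D|}$. The sum is finite by (S1), so the integrand is continuous and $\beta_N$ is continuously differentiable on $[0,1]$. Since $\gamma_N'=\beta_N+t\beta_N'$, we get
\begin{equation}\label{eq:ode}
\gamma_N'(t)=\beta_N(t)\,\big[1-H_N(\gamma_N(t))\big],\qquad\text{where}\quad H_N(x):=\sum_{D\text{ small}}x^{|D|+1}.
\end{equation}

\subsection{Bounds on \texorpdfstring{$\gamma_N$}{gamma}}

\begin{lem}\label{lem:max}
We have $H_N(\gamma_N(t))\le1$ for all $t\in[0,1]$, and $\gamma_N$ is non-decreasing.
\end{lem}

\begin{proof}
Let $\gamma_N$ attain its maximum over $[0,1]$ at $t^*$. As $\gamma_N(t^*)\ge\gamma_N(1/2)>0$, both $t^*$ and $\beta_N(t^*)$ are positive. The left derivative of $\gamma_N$ at $t^*$ is non-negative, so \eqref{eq:ode} gives $H_N(\gamma_N(t^*))\le1$. Since $H_N$ is increasing on $[0,\infty)$, the same bound holds at every $t$. By \eqref{eq:ode} again, $\gamma_N'\ge0$.
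\end{proof}

\begin{lem}\label{lem:compare}
For all $t\in[0,1]$,
\[
\gamma_N(t)\ge\gamma_\infty(t)\qquad\text{and}\qquad
\sum_{C\text{ small}}\gamma_N(t)^{|C|}\le\sum_{C}\gamma_\infty(t)^{|C|}\le 2.
\]
\end{lem}

\begin{proof}
Let $p=\min(t,1/2)$, so that $\gamma_\infty(t)=p(1-p)$. As in \cite{BKN}, monotonicity gives the first inequality: $\gamma_N(t)\ge\gamma_N(p)\ge p(1-p)$.

In ordinary Bernoulli percolation on $T$ with parameter $p\le1/2$, the cluster of the root is almost surely finite, because a branching process with offspring law $\mathrm{Bin}(2,p)$ dies out. Thus $\sum_Cp^{|C|}(1-p)^{|C|+1}=1$, that is,
\[
\sum_C\gamma_\infty(t)^{|C|}=\frac1{1-p}\le2.
\]
It remains to bound $S:=\sum_{C\text{ small}}\gamma_N(t)^{|C|}$ by $1/(1-p)$. If $t\le1/2$, Lemma \ref{lem:product} gives
\[
S=\frac{\Prob_N(\Cl_t\text{ is small})}{\beta_N(t)}\le\frac1{1-t}=\frac1{1-p}.
\]
If $t\ge1/2$, note that by (S2) every small $C\ne\{v_0\}$ consists of $e_0$ together with a small $D$. Hence, by Lemma \ref{lem:max},
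\[
S\le1+H_N(\gamma_N(t))\le2=\frac1{1-p}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:volume}}

Lemma \ref{lem:compare} at $t=1/2$ shows that $\sum_C4^{-|C|}$ converges. By (S4), therefore,
\[
\delta_N:=\sum_{C\text{ not small}}4^{-|C|}\longrightarrow0\qquad\text{as }N\to\infty.
\]

\begin{prop}\label{prop:tv}
For every $t\in[0,1]$ and every family $\mathscr F$ of small clusters,
\[
0\le\Prob_N(\Cl_t\in\mathscr F)-\Prob_\infty(\Cl_t\in\mathscr F)\le12\,\delta_N.
\]
\end{prop}

\begin{proof}
The case $t=0$ is trivial, so fix $t>0$ and omit it from the notation. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:squeeze}
\sum_{C\text{ small}}\big(\gamma_N^{|C|}-\gamma_\infty^{|C|}\big)\le\sum_{C\text{ not small}}\gamma_\infty^{|C|}\le4t\,\delta_N,
\end{equation}
where the last step uses $\gamma_\infty^{n}\le t\,4^{1-n}$ for $n\ge1$. Every term on the left is non-negative. The term with $|C|=1$ is $t(\beta_N-\beta_\infty)$, so $0\le\beta_N-\beta_\infty\le4\delta_N$. For small $C$, Lemma \ref{lem:product} and \eqref{eq:aldous} give
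\[
\Prob_N(\Cl_t=C)-\Prob_\infty(\Cl_t=C)=\beta_N\big(\gamma_N^{|C|}-\gamma_\infty^{|C|}\big)+(\beta_N-\beta_\infty)\,\gamma_\infty^{|C|}.
\]
These differences are non-negative, and their sum over all small $C$ is at most $4\delta_N+4\delta_N\cdot2$.
\end{proof}

Taking $\mathscr F$ to consist of one cluster gives \eqref{eq:main1}, by (S4). Taking $\mathscr F=\{C:k\le|C|<N\}$ gives
\[
\lim_{N\to\infty}\Prob_N(k\le|\Cl_t|<N)=\Prob_\infty(k\le|\Cl_t|<\infty)\qquad\text{for every }k\ge0.
\]
Letting $k\to\infty$ yields \eqref{eq:main2}. Setting $k=0$ and passing to complements yields \eqref{eq:main3}. \qed

\begin{rem}\label{rem:aldous}
Formula \eqref{eq:aldous} is the computation of Lemma \ref{lem:product} carried out in Aldous' construction, with ``finite'' in place of ``small''. There, the root cluster of a planted tree is finite at time $r$ with probability $\min(1,1/(2r))$ (see \cite[Lemma 3]{Aldous} and \cite[Section 1.4]{RST}). The vertex $v_1$ carries two independent such trees, so the integrand in \eqref{eq:beta} becomes $\min(1,1/(4r^2))$, which gives $\beta_\infty$.
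\end{rem}

\begin{rem}
The rate $\beta_N-\beta_\infty=O(1/N)$ of \cite[Proposition 1]{BKN} was not needed, but it too follows from \eqref{eq:squeeze}. The number of clusters $C$ with $n$ edges is the $n$th Catalan number, which has order $4^nn^{-3/2}$. Let $t\ge1/2$. Since $\gamma_N^n-4^{-n}\ge n4^{1-n}(\gamma_N-1/4)$, the left side of \eqref{eq:squeeze} is at least a constant times $N^{1/2}(\gamma_N-1/4)$, while the right side is $O(N^{-1/2})$. The bound extends to $t\le 1/2$, because $\beta_N-\beta_\infty$ is non-decreasing there by \eqref{eq:beta}.
\end{rem}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Now call a finite cluster $C$ small if $s(C)<N$. We check (S1)--(S4).

Property (S2) follows from condition \ref{it:mon} of Definition \ref{def:size}, and (S4) holds because $s$ takes finite values. For each edge $(u,v)$ there is an injective homomorphism $h_v$ with $h_v(v_0)=u$ and $h_v(v_1)=v$. It maps $T_{v_1}$ onto $T_v$, so condition \ref{it:inv} gives (S3). For (S1), consider a small cluster that does not contain $v_0$, and let $v$ be its vertex nearest to the root. The cluster lies in $T_v$, so it is the image under $h_v$ of a small cluster containing $v_1$. By condition \ref{it:fin}, only finitely many small clusters contain $v_0$ or $v_1$, and (S1) follows.

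An edge opens only between two small clusters, so by (S1) all open clusters have bounded volume and $s(\Cl_t)$ is defined. The proofs of Proposition \ref{prop:tv} and of $\delta_N\to0$ used no property of smallness besides (S1)--(S4), so both statements hold for $\Prob_N^{(s)}$. A family $\mathscr F$ with one member gives the first assertion of Theorem \ref{thm:general}. The family $\mathscr F=\{C:k\le s(C)<N\}$ gives
\[
\lim_{N\to\infty}\Prob^{(s)}_N(k\le s(\Cl_t)<N)=\Prob_\infty\big(|\Cl_t|<\infty,\ s(\Cl_t)\ge k\big)\qquad\text{for every }k\ge0.
\]
The second assertion follows on letting $k\to\infty$, and the third on setting $k=0$ and passing to complements. \qed

\end{document}
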